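\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Reach}{\mathcal{R}}
\newcommand{\introthm}[1]{\vspace{0.1in}\noindent\textbf{Theorem: }#1\par\vspace{0.1in}}

\title{The Exact Worst-Case Cost of Payment Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an implementable social choice function $f$ can be computed with $d$ bits of communication. How many bits are needed to compute $f$ together with payments that make it truthful? Fadel and Segal [JET, 2009] proved that $2^d-1$ bits suffice. Dobzinski and Ron [STOC'21] and Rubinstein, Saxena, Thomas, Weinberg, and Zhao [STOC'21] proved that exponentially many bits can be necessary.

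We determine the worst case exactly: for every $d\ge1$ it is $2^{d-1}+d-1$. For single parameter domains, the setting of the lower bound of Dobzinski and Ron, the worst case is $2^{d-2}+O(d^3)$, and two players already require more than $2^{d-2}$ bits.

We also show that the exponential gap persists for truthful-in-expectation implementations, with three players. On the positive side, we prove that every implementable function has a truthful implementation whose cost is polynomial in $d$ and in the number of alternatives. This requires no assumption on the domain or on the number of players.
\end{abstract}

\section{Introduction}

Consider $n$ players who must choose one alternative from a set $\A$. Player $i$ privately holds a valuation $v_i\colon\A\to\R$ from a known domain $V_i$, and the desired choice is given by a social choice function $f\colon V_1\times\cdots\times V_n\to\A$. The function is \emph{implementable} if there are payments under which no player ever gains by misreporting his valuation.

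A mechanism has to find these payments, and a protocol that computes $f$ need not reveal them. Fadel and Segal \cite{FS} proposed to measure this overhead. Let $cc(f)$ be the communication complexity of $f$, and let $cc_{IC}(f)$ be the least cost of a protocol that computes both $f$ and some truthful payments for it. Their question is how large $cc_{IC}(f)$ can be when $cc(f)=d$.

Fadel and Segal proved that $cc_{IC}(f)\le 2^d-1$, and asked whether this bound is ever achieved. Their own example had an overhead of one bit. Babaioff, Blumrosen, Naor, and Schapira \cite{BBNS} obtained an overhead factor linear in $n$, for normalized payments. Exponential lower bounds were then found independently by Dobzinski and Ron \cite{DR}, whose functions are single parameter, and by Rubinstein, Saxena, Thomas, Weinberg, and Zhao \cite{RSTWZ}. If one tracks the constants, the best of these proofs give about $2^{d-3}$. Subsequent work has dealt with Bayesian \cite{RZ} and dominant strategy \cite{DRV,Qiu} implementation. To our knowledge, the answer to the original question has remained somewhere between about $2^{d-3}$ and $2^d-1$.

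\subsection*{Our Results I: The Exact Gap}

Our main result (Section \ref{sec:exact}) improves both bounds until they meet.

\introthm{For every $d\ge1$, the maximum of $cc_{IC}(f)$ over all implementable functions $f$ with $cc(f)=d$ is exactly $2^{d-1}+d-1$.}

\noindent In particular, the bound $2^d-1$ is achieved for $d=1,2$ and for no larger $d$.

The upper bound comes from exploring only the relevant part of the protocol tree. It also suggests the shape of an extremal function: one player, Alice, names one of $N=2^{d-1}$ questions, and another player answers it with a single bit. For a matching lower bound, computing Alice's payment must require her entire question as well as the answers to all $N$ questions.

The main obstacle is that payments are never unique. All of Alice's prices can be shifted by an arbitrary function of the other players' types, so truthfulness constrains only \emph{differences} of prices. The proofs in \cite{DR,RSTWZ} recover a difference by running the mechanism twice, and thereby lose a factor of two. We instead split the questions into two halves and arrange that prices within a half agree modulo $2$, while the offset between the halves is a Boolean function with an odd number of ones. Whichever shift is used, the prices in one half all stay undetermined, against a single adversary, until the last answer is revealed. Since Alice may hold any question of this half, or one from outside it, she must send $d-1$ bits too.

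In single parameter domains the loss of a factor of two is unavoidable. The next theorem (Section \ref{sec:single}) gives the asymptotically optimal form of the main theorem of \cite{DR} in its own setting.

\introthm{Let $d\ge2$. Every implementable single parameter function with $cc(f)=d$ satisfies $cc_{IC}(f)\le 2^{d-2}+2d\cdot\min\{n,d\}^2$. There is such a function for two players with $cc_{IC}(f)\ge 2^{d-2}+1$.}

\noindent The extremal function of the main theorem has $2^{d-1}+1$ players. For multi-parameter domains with a \emph{fixed} number $n\ge 2$ of players, the two theorems determine the worst case only up to a factor of $2+o(1)$. We leave its exact value open.

\subsection*{Our Results II: Hardness of Truthfulness in Expectation}

Dobzinski and Ron \cite{DR}, building on \cite{BKS}, showed that random payments remove the gap in their examples. Let $cc_{TIE}(f)$ be the least cost of a truthful-in-expectation implementation of $f$. They proved that $cc_{TIE}(f)\le(n+1)\cdot cc(f)$ in convex domains and in the usual single parameter domains. We show that no such bound holds for general domains (Section \ref{sec:tie}).

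\introthm{For every $d\ge3$ there is an implementable function $f$ for three players with $cc(f)\le d$ and $cc_{TIE}(f)\ge2^{d-3}$. Moreover, $f$ has truthful payments that take only the values $0$ and $1$.}

\noindent Here the coins are private, as in the protocols of \cite{DR}. With public coins the cost remains exponential unless the mechanism uses doubly exponential payments. Three players are necessary for this result.

\subsection*{Our Results III: An Algorithm for All Domains}

Every known exponential gap uses exponentially many alternatives. Dobzinski and Ron proved that $cc_{IC}(f)\le poly(n,cc(f),|\A|)$ if $f$ is single parameter or has unique payments. We remove both this hypothesis and the dependence on $n$ (Section \ref{sec:multi}).

\introthm{Every implementable function $f$ satisfies $cc_{IC}(f)\le poly(cc(f),|\A|)$.}

\noindent As in \cite{DR}, leaves of the protocol for $f$ serve as short witnesses. Without uniqueness, however, there is no particular price for a witness to certify. Our witnesses certify \emph{intervals} of prices. The players find a point common to all the relevant intervals, and Helly's theorem guarantees that this point extends to a truthful menu.

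\section{Preliminaries}

\paragraph{Truthfulness.}
The set $\A$ is finite, and we also call a valuation a \emph{type}. Payment functions $P_i\colon V_1\times\cdots\times V_n\to\R$ are \emph{truthful} for $f$ if for all $i$, $v_i$, $v_i'$ and $v_{-i}$,
\[
v_i(f(v_i,v_{-i}))-P_i(v_i,v_{-i})\ \ge\ v_i(f(v_i',v_{-i}))-P_i(v_i',v_{-i}).
\]
We require neither normalization nor individual rationality. Given $v_{-i}$, two types that obtain the same alternative must pay the same amount. This is the \emph{taxation principle}.

A domain $V_i$ is \emph{single parameter} if $V_i=\{r\cdot w_i: r\in R_i\}$ for some public $w_i\colon\A\to\R$ and $R_i\subseteq\R$. We then identify a type with its scalar $r$, taking $R_i$ to be a singleton if $w_i\equiv0$. A function is single parameter if all of its domains are.

\begin{proposition}[\cite{Mye,AT}]\label{prop:myerson}
A single parameter function $f$ is implementable if and only if $W(r)=w_i(f(r,v_{-i}))$ is nondecreasing for every $i$ and $v_{-i}$. If $R_i=[0,b]$, then all truthful payments satisfy
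\[
P_i(r,v_{-i})-P_i(0,v_{-i})=r\cdot W(r)-\int_0^rW(z)\,dz .
\]
\end{proposition}

A player is \emph{indifferent} if each of his valuations is a constant function. His domain is single parameter, and a zero payment is truthful for him. As in \cite{DR}, we let such a player hold an input from an arbitrary finite set by encoding distinct inputs as distinct constants.

\paragraph{Communication Complexity.}
We use the number-in-hand model of \cite{FS,DR}. A protocol is a binary tree. Each internal node is owned by a player, who broadcasts a bit that depends on his type, and each leaf is labeled with the output. The cost is the depth of the tree. For $cc(f)$ the output is $f(v)$. For $cc_{IC}(f)$ it is $(f(v),P_1(v),\ldots,P_n(v))$, and we minimize over all truthful $P$. Logarithms are in base $2$.

The profiles that arrive at a node $u$ form a rectangle $u_1\times\cdots\times u_n$. We assume that all these rectangles are nonempty, since redundant nodes can be removed. The children of $u$ are denoted $u^0,u^1$, and the \emph{height} of $u$ is the depth of its subtree.

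Fix a protocol $\pi$ for $f$ of cost $d$. A leaf $L$ is \emph{reachable} from $v_{-i}$ if $v_{-i}\in L_{-i}$, and $\Reach_i(v_{-i})$ is the set of such leaves. Player $i$ is \emph{active} at $v$ if he speaks when $\pi$ is run on $v$. At most $\min\{n,d\}$ players are active at any profile. The first part of the next lemma is the observation behind the upper bound of \cite{FS}.

\begin{lemma}\label{lem:basic}
Let $f$ be implementable.
\begin{enumerate}
\item There are truthful payments in which $P_i(v)$ depends only on $f(v)$ and $\Reach_i(v_{-i})$. In particular, these payments take finitely many values.
\item Whether $i$ is active depends only on $v_{-i}$. If he is not, then $f(\cdot,v_{-i})$ is constant, so it is truthful to charge him $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $L_i$, for $L\in\Reach_i(v_{-i})$, partition $V_i$. Hence $\Reach_i(v_{-i})$ determines the function $f(\cdot,v_{-i})$. Take any truthful payments. For each possible value of $\Reach_i$, select one $v_{-i}$ with this value and use its prices for all the others. This gives the first part. For the second, note that until player $i$ first speaks, the run of $\pi$ depends only on $v_{-i}$.
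\end{proof}

\section{The Cost of Payment Computation is Exactly $2^{d-1}+d-1$}\label{sec:exact}

\begin{theorem}\label{thm:main}
Let $d\ge1$. Every implementable $f$ with $cc(f)=d$ satisfies $cc_{IC}(f)\le2^{d-1}+d-1$, and equality holds for some such $f$.
\end{theorem}

We first prove the upper bound. For $d=1$ it is trivially attained. We then develop a tool for controlling price differences, and use it to attain the bound for every $d\ge2$.

\subsection{The Upper Bound}

Let $\pi$ be a protocol for $f$ of cost $d$. To \emph{explore a node $u$ for player $i$}, the players proceed as follows. If $u$ is a leaf, they record it. If $i$ owns $u$, they explore both children. Otherwise the owner of $u$ sends his bit, and they explore the child that it selects.

\begin{lemma}\label{lem:explore}
Exploring a leaf costs nothing. For $h\ge1$, exploring a node of height at most $h$ costs at most $2^{h-1}$ bits.
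\end{lemma}
\begin{proof}
For $h=1$ at most one bit is sent. For $h\ge2$, induction bounds the cost by the larger of $2\cdot2^{h-2}$ and $1+2^{h-2}$, which is $2^{h-1}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
The players run $\pi$. Then, for each internal node $u$ on the path, they explore the child of $u$ that was not taken, for the owner of $u$.

A leaf in $\Reach_i(v_{-i})$ is either the actual leaf, or its path leaves the actual path at a node owned by $i$. Thus $\Reach_i(v_{-i})$ consists of the actual leaf and the leaves recorded in the explorations for $i$. By Lemma \ref{lem:basic}, the transcript determines truthful payments for all players. The children of the $t$'th node on the path have height at most $d-t$, so the total cost is at most
\[
d+\sum_{t=1}^{d-1}2^{d-t-1}=2^{d-1}+d-1.\qedhere
\]
\end{proof}

\subsection{From Prices to Social Choice Functions}

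It is convenient to choose the prices first and derive the valuations from them. The following lemma does this. It generalizes the way in which \cite{RSTWZ} use pairs of types to confine the difference between consecutive prices.

One player is called Alice. All the others are indifferent, and their joint input $z$ ranges over a finite product set $Z$. Let $J$ be a finite set of \emph{questions}. Each $j\in J$ has an \emph{answer} $\ell_j\colon Z\to\{0,1\}$ and a \emph{target price} $q_j\colon Z\to[0,K]$, where $K>0$. A \emph{local bound} is an inequality of the form
\[
q_j(z)-q_{j'}(z)\le\varphi(\ell_j(z),\ell_{j'}(z))
\]
that holds for all $z\in Z$, where $j\ne j'$ and $\varphi\colon\{0,1\}^2\to\R$.

\begin{lemma}\label{lem:realize}
Let $\A=J\times\{0,1\}$. There are distinct valuations $v_{j,b}$ for Alice, for $j\in J$ and $b\in\{0,1\}$, such that the function $f(v_{j,b},z)=(j,\ell_j(z))$ has the following properties.
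\begin{enumerate}
\item It is truthful to charge Alice $q_j(z)$ at the profile $(v_{j,b},z)$ and to charge the others $0$.
\item Every truthful payment function for Alice charges $v_{j,0}$ and $v_{j,1}$ the same amount $p_j(z)$, and every local bound remains valid when $q$ is replaced by $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\ne j'$, let $\delta(j,b;j',b')$ be the maximum of $q_j(z)-q_{j'}(z)$ over all $z$ with $\ell_j(z)=b$ and $\ell_{j'}(z)=b'$, or $0$ if there is no such $z$. Define
\[
v_{j,b}(j,b)=K,\qquad v_{j,b}(j,1-b)=3K,\qquad v_{j,b}(j',b')=K-\delta(j,b;j',b')\quad(j'\ne j).
\]
Values of the last kind lie in $[0,2K]$. So the position of the value $3K$ identifies $(j,b)$, and the valuations are distinct.

Fix $z$ and $j'\ne j$, and write $a=(j,\ell_j(z))$ and $a'=(j',\ell_{j'}(z))$. If $b=\ell_j(z)$, then $v_{j,b}(a)-v_{j,b}(a')=\delta(a;a')$. Otherwise this difference is at least $K$. In both cases it is at least $q_j(z)-q_{j'}(z)$, which proves the first property.

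For the second, $p_j$ is well defined by the taxation principle. The type $v_{j,\ell_j(z)}$ does not prefer $a'$ to $a$, so $p_j(z)-p_{j'}(z)\le\delta(a;a')$. By the definition of $\delta$, the right side of any local bound for $j,j'$ is at least $\delta(a;a')$ at $z$.
\end{proof}

\subsection{The Lower Bound}

Let $d\ge2$ and $k=2^{d-2}$. Besides Alice there are $2k$ players, each holding one bit of $z=(x_1,\ldots,x_k,y_1,\ldots,y_k)$. Put
\[
X_t=x_1x_2\cdots x_t,\qquad Y_t=y_1y_2\cdots y_t,\qquad \sigma=X_k\cdot(1-Y_k).
\]
The questions are $\alpha_1,\ldots,\alpha_k$ and $\beta_1,\ldots,\beta_k$. The answer to $\alpha_t$ is $x_t$, the answer to $\beta_t$ is $y_t$, and the target prices are
\[
q_{\alpha_t}=2X_t,\qquad q_{\beta_t}=2Y_t+\sigma .
\]
Let $f$ be the implementable function given by Lemma \ref{lem:realize} with $K=3$. All of Alice's values are integers between $0$ and $9$.

To compute $f$, Alice names her question with $d-1$ bits and one player answers it. Since $f$ takes $2^d$ values, $cc(f)=d$. We next show that truthfulness forces the target prices, up to a common shift.

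\begin{lemma}\label{lem:rigid}
For every truthful payment function $p$ of Alice there is $\rho\colon\{0,1\}^{2k}\to\R$ such that for all $t$,
\[
p_{\alpha_t}=\rho+2X_t\qquad\text{and}\qquad p_{\beta_t}=\rho+\sigma+2Y_t .
\]
\end{lemma}
\begin{proof}
Let $\rho=p_{\alpha_1}-2x_1$ and $\rho'=p_{\beta_1}-2y_1$. For $t\ge2$ we have
\[
|q_{\alpha_t}-q_{\alpha_{t-1}}|\le2(1-x_t)\qquad\text{and}\qquad|q_{\alpha_t}-q_{\alpha_1}+2x_1|\le2x_t .
\]
Each of these is a pair of local bounds, so they hold for $p$. That is, $p_{\alpha_t}=p_{\alpha_{t-1}}$ if $x_t=1$, and $p_{\alpha_t}=\rho$ if $x_t=0$. By induction, $p_{\alpha_t}=\rho+2X_t$. The same argument gives $p_{\beta_t}=\rho'+2Y_t$.

It remains to show that $s=\rho'-\rho$ equals $\sigma$. The left column below lists local bounds, and the right column states them for $p$:
\begin{align*}
q_{\beta_1}-q_{\alpha_1}-2y_1+2x_1&=\sigma\in[0,1] &&\Longrightarrow& s&\in[0,1],\\
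q_{\beta_1}-q_{\alpha_k}-2y_1&=\sigma-2X_k\le0 &&\Longrightarrow& s&\le2X_k,\\
q_{\beta_k}-q_{\alpha_1}+2x_1&=\sigma+2Y_k\le2 &&\Longrightarrow& s&\le2-2Y_k,\\
q_{\alpha_k}-q_{\beta_k}&=2X_k-2Y_k-\sigma\le1 &&\Longrightarrow& s&\ge2X_k-2Y_k-1.
\end{align*}
If $X_k=0$ or $Y_k=1$, the first three lines give $s=0$. If $X_k=1$ and $Y_k=0$, the first and last lines give $s=1$.
\end{proof}

The adversary below uses the alternating sum that is familiar from evasiveness arguments for decision trees \cite{RV}, taken modulo $2\mathbb Z$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Fix a protocol that computes $f$ and truthful payments, and let $p$ and $\rho$ be as in Lemma \ref{lem:rigid}. For a subcube $C\subseteq\{0,1\}^{2k}$ and a real function $g$, let
\[
\Delta_C(g)=\sum_{z\in C}(-1)^{|z|}g(z),
\]
where $|z|$ is the number of ones in $z$. The function $\sigma$ equals $1$ at exactly $2^k-1$ points. Hence, when $C$ is the whole cube, $\Delta_C(\rho+\sigma)-\Delta_C(\rho)$ is an odd integer. We can therefore choose $g\in\{\rho,\rho+\sigma\}$ with $\Delta_C(g)\notin2\mathbb Z$. If $g=\rho$, call the questions $\alpha_t$ \emph{hard}. Otherwise call the questions $\beta_t$ hard. By Lemma \ref{lem:rigid},
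\begin{equation}\label{eq:hard}
p_j(z)-g(z)\in2\mathbb Z\qquad\text{for every hard question $j$ and every $z$.}
\end{equation}

We walk down the protocol tree and maintain a set $Q$ of questions and a subcube $C$, such that:
\begin{enumerate}
\item every profile $(v_{j,0},z)$ with $j\in Q$ and $z\in C$ arrives at the current node;
\item $Q$ contains a hard question;
\item $\Delta_C(g)\notin2\mathbb Z$.
\end{enumerate}
At the root, $C$ is the whole cube, and $Q$ consists of the $k$ hard questions and one other question.

A node of Alice splits $Q$ into two parts. We keep the larger part, and in case of a tie we keep a part that contains a hard question. At most one question in $Q$ is not hard, so the second condition is preserved.

At a node of another player, if his coordinate is already fixed in $C$, we follow his message. Otherwise his coordinate splits $C$ into subcubes $C^0$ and $C^1$, and $\Delta_C(g)=\Delta_{C^0}(g)+\Delta_{C^1}(g)$. One of the two summands is not in $2\mathbb Z$. We keep that subcube and follow the corresponding message.

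Consider the leaf at which the walk ends. Different questions give different alternatives, so $Q=\{j\}$ for a single hard question $j$. Each bit of Alice at most halved $Q$, so she has sent at least $\lceil\log(k+1)\rceil=d-1$ bits. The leaf also determines her payment, so $p_j$ is constant on $C$. If $C$ had a free coordinate, then $\Delta_C(p_j)=0$, and \eqref{eq:hard} would give $\Delta_C(g)\in2\mathbb Z$. Hence every coordinate is fixed, which means that each of the other $2k$ players has spoken. The depth of the leaf is at least $2k+d-1=2^{d-1}+d-1$.
\end{proof}

\section{Hardness of Truthful in Expectation Mechanisms}\label{sec:tie}

In a randomized protocol, each player's messages may also depend on his private coins. Such a protocol is a \emph{truthful-in-expectation} implementation of $f$ if it always outputs the alternative $f(v)$ and its expected payments are truthful for $f$. We write $cc_{TIE}(f)$ for the least cost of such a protocol. A \emph{public coin} protocol is a distribution over protocols, and its cost is the largest of their costs.

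\begin{theorem}\label{thm:tie}
For every $d\ge3$ there is a function $f$ for three players that has truthful payments in $\{0,1\}$ and satisfies $cc(f)\le d$ and $cc_{TIE}(f)\ge2^{d-3}$. Moreover, every public coin truthful-in-expectation implementation of $f$ whose payments lie in $[-B,B]$ costs at least $2^{d-4}-\log B$.
\end{theorem}

We force a difference of two prices to be the inner product function. The classical rank and discrepancy arguments (see \cite{KN}) then apply.

\begin{proof}
Let $k=2^{d-3}$. Bob holds $x\in\{0,1\}^k$ and Charlie holds $y\in\{0,1\}^k$. The questions are the pairs $(t,s)\in\{1,\ldots,k\}\times\{0,1\}$. The answer to $(t,s)$ is $x_ty_t$, and its target price is
\[
q_{t,s}=s\oplus x_1y_1\oplus\cdots\oplus x_ty_t\in\{0,1\}.
\]
Let $f$ be given by Lemma \ref{lem:realize}. Alice can name her question with $d-2$ bits, after which Bob and Charlie send $x_t$ and $y_t$. So $cc(f)\le d$.

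Let $p$ be Alice's expected payment in a truthful-in-expectation implementation. We have $q_{1,1}-q_{1,0}=(-1)^{x_1y_1}$. For $t\ge2$ and $e\in\{0,1\}$ we also have $|q_{t,s}-q_{t-1,s\oplus e}|\le e\oplus x_ty_t$. All of these are pairs of local bounds, so they hold for $p$. In particular $p_{t,s}=p_{t-1,s\oplus x_ty_t}$, and by induction
\[
p_{k,1}(x,y)-p_{k,0}(x,y)=(-1)^{x_1y_1+\cdots+x_ky_k}=:H(x,y).
\]
The $2^k\times2^k$ matrix $H$ satisfies $HH^{\top}=2^kI$. So its rank is $2^k$ and its spectral norm is $2^{k/2}$.

Consider a private coin protocol of cost $c$. The probability of arriving at a leaf $L$ is a product $\lambda_L(v)\mu_L(x)\nu_L(y)$ of three numbers in $[0,1]$, where $v$ is Alice's type. Let $P_L$ be her payment at $L$. Subtracting her expected payments for a type with question $(k,1)$ and a type with question $(k,0)$ gives a matrix of the form
\begin{equation}\label{eq:rank}
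D=\sum_L\gamma_L\,\mu_L\nu_L^{\top},\qquad|\gamma_L|\le|P_L|,
\end{equation}
with at most $2^c$ terms. If $D=H$, then $2^c\ge2^k$. This proves the first bound.

With public coins, $H$ is the expectation of matrices $D$ of the form \eqref{eq:rank}. We have $|\mu_L^{\top}H\nu_L|\le2^{k/2}\|\mu_L\|\|\nu_L\|\le2^{3k/2}$. Taking the entrywise inner product with $H$ gives $4^k=\mathbb E\langle D,H\rangle\le2^c\cdot B\cdot2^{3k/2}$. Hence $c\ge k/2-\log B$.
\end{proof}

\paragraph{Tightness.}
Neither the third player nor the restriction on public coin payments can be dropped. To see this, take the payments of Lemma \ref{lem:basic}, which lie in some interval $[-B,B]$. With two players, once $f(v)$ is known each player knows the payment of the other. He can round it to $\pm B$ without bias and send one bit, so $cc_{TIE}(f)\le cc(f)+2$.

With public coins and unrestricted payments, $cc(f)+n$ bits always suffice. After $f$ is computed, the coins guess a bit for every internal node of $\pi$, and each player says whether the guesses at all his nodes are correct. If all guesses are correct, the payments are known, and they are charged after division by the probability of this event. Otherwise nobody pays.

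\section{A Tight Bound for Single Parameter Settings}\label{sec:single}

\begin{theorem}\label{thm:single}
Let $d\ge2$. Every implementable single parameter $f$ with $cc(f)=d$ satisfies
\[
cc_{IC}(f)\le2^{d-2}+2d\cdot\min\{n,d\}^2 .
\]
There is such an $f$ for two players with $cc_{IC}(f)\ge2^{d-2}+1$.
\end{theorem}

\subsection{The Lower Bound}

We count distinct payments, as in \cite{DR,RSTWZ}. The only change is to use a function whose protocol wastes no bits.

Let $N=2^{d-1}$ and $\A=\{1,\ldots,N\}\times\{0,1\}$. Alice has a scalar $r\in[0,N]$ and the public function $w(j,b)=j+b\cdot2^{-j}$. Bob is indifferent and holds $y\in\{0,1\}^N$. Define $f(r,y)=(j,y_j)$, where $j=\max\{1,\lceil r\rceil\}$. Alice can send $j$ and Bob can reply with $y_j$. Since $f$ takes $2^d$ values, $cc(f)=d$. By Proposition \ref{prop:myerson}, $f$ is implementable, and every truthful payment $P$ of Alice satisfies
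\[
P(N,y)-P(0,y)=N\cdot w(N,y_N)-\sum_{j=1}^N\big(j+y_j2^{-j}\big).
\]
So in any implementation, the two leaves reached on $(0,y)$ and on $(N,y)$ determine $y_N$, then $\sum_jy_j2^{-j}$, and hence $y$. If there are $n_0$ leaves of the first kind and $n_1$ of the second, then $n_0n_1\ge2^N$. The two kinds carry different alternatives, so the protocol has at least $n_0+n_1\ge2^{N/2+1}$ leaves. Its depth is therefore at least $2^{d-2}+1$. \qed

\subsection{The Upper Bound}

The idea is to normalize each player's payment at a suitable median type, so that only one side of that type has to be explored. We first bound the cost of one-sided explorations.

Let $\pi$ be a protocol for $f$ of cost $d$. For each player $i$, fix a finite set $S_i\subseteq R_i$ that meets $L_i$ for every leaf $L$. A \emph{cut} for $i$ is a partition of $S_i$ into $S_i^-$ and $S_i^+$, either of which may be empty. For $\varepsilon\in\{-,+\}$, a node $u$ is an \emph{$\varepsilon$-node} if $u_i\cap S_i\subseteq S_i^\varepsilon$. No node is of both kinds, and a node of neither kind is \emph{mixed}. Descendants of an $\varepsilon$-node are $\varepsilon$-nodes. If a mixed node is not owned by $i$, both of its children are mixed.

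The players can find all the $\varepsilon$-leaves in $\Reach_i(v_{-i})$ by exploring the root for $i$ and skipping every subtree that has no $\varepsilon$-leaf. The cost of this search from a node $u$ is bounded by the following quantity:
\[
C_{i,\varepsilon}(u)=\begin{cases}
0&\text{if $u$ is a leaf or has no $\varepsilon$-leaf below it,}\\
C_{i,\varepsilon}(u^0)+C_{i,\varepsilon}(u^1)&\text{otherwise, if $i$ owns $u$,}\\
1+\max\{C_{i,\varepsilon}(u^0),C_{i,\varepsilon}(u^1)\}&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:twosides}
Let $h\ge1$ and let $u$ have height at most $h$. For every cut, $C_{i,-}(u)+C_{i,+}(u)\le2^{h-1}$.
\end{lemma}
\begin{proof}
The induction of Lemma \ref{lem:explore} gives $C_{i,\varepsilon}(u)\le2^{h-1}$. We first show, by induction on $h$, that $C_{i,\varepsilon}(u)\le2^{h-1}-1$ when $u$ is mixed. We may assume that $u$ is not a leaf. If $h=1$, then either $i$ owns $u$ or both children are mixed leaves, and in both cases the cost is $0$. Let $h\ge2$. If $i$ does not own $u$, then both children are mixed, so
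\begin{equation}\label{eq:mixed}
C_{i,\varepsilon}(u)\le1+(2^{h-2}-1)=2^{h-2}\le 2^{h-1}-1.
\end{equation}
If $i$ owns $u$, then some child is not an $\varepsilon$-node. This child is mixed or has no $\varepsilon$-leaf in its subtree, so it costs at most $2^{h-2}-1$. The other child costs at most $2^{h-2}$, as required.

The lemma now follows by another induction. If $u$ is not mixed, one of the two terms is $0$. If $u$ is mixed and is a leaf or $h=1$, both are $0$. In the remaining case we use \eqref{eq:mixed} if $i$ does not own $u$, and add the bounds for the two children if he does.
\end{proof}

The searches for different players add little to this bound. For a set $I$ of pairs $(i,\varepsilon)$, let $E(I)$ be the number of two-element subsets of $I$ whose members involve different players.

\begin{lemma}\label{lem:manyplayers}
Fix a cut for every player. Let $h\ge1$ and let $u$ have height at most $h$. Then for every $I$,
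\[
\sum_{(i,\varepsilon)\in I}C_{i,\varepsilon}(u)\le2^{h-1}+2h\cdot E(I).
\]
\end{lemma}
\begin{proof}
We use induction on $h$. If $E(I)=0$, Lemma \ref{lem:twosides} applies. Otherwise every member of $I$ lies in a counted subset, so $|I|\le2E(I)$. If $h=1$ or $u$ is a leaf, each term is at most $1$ and we are done.

In the remaining case, let $I^*$ consist of the members of $I$ that involve the owner of $u$. Assign every other member to a child of $u$ at which its cost is largest, and let $I^b$ be the set assigned to $u^b$. Since $E(I^*)=0$, we have $E(I^*\cup I^0)+E(I^*\cup I^1)\le E(I)$. Therefore
\[
\sum_{(i,\varepsilon)\in I}C_{i,\varepsilon}(u)\le|I|+\sum_{b\in\{0,1\}}\ \sum_{(i,\varepsilon)\in I^*\cup I^b}C_{i,\varepsilon}(u^b)\le2E(I)+2^{h-1}+2(h-1)E(I).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:single}]
\emph{The median type.} Fix a player $i$ and write $S_i=\{s_1<\cdots<s_M\}$. For $0\le t\le M$, let \emph{cut $t$} be the cut with $S_i^-=\{s_1,\ldots,s_t\}$, and let $c_t^\varepsilon$ be the value of $C_{i,\varepsilon}$ at the root for this cut. Then $c_0^-=c_M^+=0$. Take the smallest $t\ge1$ with $c_t^+\le c_t^-$. It satisfies
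\begin{equation}\label{eq:balance}
c_t^+\le c_t^-\qquad\text{and}\qquad c_{t-1}^-\le c_{t-1}^+ .
\end{equation}
The \emph{median type} of player $i$ is $s_t$. It does not depend on the input.

\emph{The payments.} Fix $v_{-i}$. The function $W(r)=w_i(f(r,v_{-i}))$ is nondecreasing and takes finitely many values, which we call levels. Number them $\cdots<\omega_{-1}<\omega_0<\omega_1<\cdots$ so that $\omega_0=W(s_t)$. For consecutive levels $\omega_{l-1}<\omega_l$, define
\[
\tau_l=\inf W^{-1}(\omega_l)\quad\text{if }l\ge1,\qquad\qquad\tau_l=\sup W^{-1}(\omega_{l-1})\quad\text{if }l\le0 .
\]
Give level $\omega_0$ the price $0$, and let the price of $\omega_l$ minus the price of $\omega_{l-1}$ be $\tau_l(\omega_l-\omega_{l-1})$. Moving from $\omega_{l-1}$ to $\omega_l$ changes the utility of type $r$ by $(r-\tau_l)(\omega_l-\omega_{l-1})$. This is nonnegative if $W(r)\ge\omega_l$ and nonpositive otherwise. So the payments are truthful, and an inactive player pays $0$.

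\emph{The protocol.} The players run $\pi$. For each active player $i$, they run it again with his median type in place of his true type $r_i$. They now know $W(r_i)$ and $\omega_0$. If these are equal, he pays $0$.

If $W(r_i)>\omega_0$, his payment is determined by the reachable leaves whose level exceeds $\omega_0$. All his types in such a leaf are larger than $s_t$, so it is a $+$-leaf for cut $t$. These leaves are found with at most $c_t^+$ bits. If $W(r_i)<\omega_0$, his payment is determined by the reachable leaves whose level is below $\omega_0$. These are $-$-leaves for cut $t-1$, and they are found with at most $c_{t-1}^-$ bits.

\emph{The cost.} Fix an input with $a\le\min\{n,d\}$ active players. Give each player the cut used in his search, or an arbitrary cut if there was no search for him. By \eqref{eq:balance}, the search for player $i$ costs at most half of $C_{i,-}+C_{i,+}$ at the root. Let $I$ contain both pairs of every active player, so that $E(I)=2a(a-1)$. By Lemma \ref{lem:manyplayers}, the total cost is at most
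\[
(a+1)d+\tfrac12\big(2^{d-1}+4a(a-1)d\big)\le2^{d-2}+2a^2d.\qedhere
\]
\end{proof}

\section{Payment Computation in Arbitrary Domains}\label{sec:multi}

\begin{theorem}\label{thm:multi}
Let $f$ be implementable, and let $d=cc(f)$ and $m=|\A|$. Then $cc_{IC}(f)=O(m^5d^5)$, with a constant that does not depend on $n$. For every fixed $n$, $cc_{IC}(f)=O(m^3d^2)$.
\end{theorem}

We need two tools. The first is Helly's theorem \cite{Helly}: a finite family of convex sets in an affine space of dimension at most $m-1$ has a common point if every subfamily of at most $m$ sets does. The second is the following lemma, which is proved in Appendix \ref{app:intervals}. Say that a rectangle $R$ in a product set $Z$ \emph{restricts} player $j$ if $R_j\ne Z_j$.

\begin{lemma}\label{lem:intervals}
Let $s,\kappa\ge1$ be integers. Let $\mathcal F$ be an indexed family of at most $2^s$ nonempty rectangles in $Z$, each restricting at most $\kappa$ players. Suppose that each $R\in\mathcal F$ carries a nonempty compact interval $I_R$, and that any two intersecting rectangles carry intersecting intervals. Then there is a protocol of cost $O(\kappa s(s+\kappa^2))$ that, on input $z\in Z$, outputs a number that lies in $I_R$ for every $R\in\mathcal F$ containing $z$.
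\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
We may assume that $d\ge1$. Let $\pi$ be a protocol for $f$ of cost $d$, and fix a player $i$. We show how the other players can compute a truthful menu $p\in\R^{\A}$ for him, using only $z=v_{-i}$.

\emph{The feasible menus.} By Lemma \ref{lem:basic}, after adding a constant, some truthful $P_i$ takes its values in an interval $[0,B]$. For a leaf $L$ labeled $a$, define the compact convex set
\[
K_L=\big\{p\in[0,2B]^{\A}:\ p(a)-p(b)\le\max\{-B,\ v(a)-v(b)\}\ \text{ for all }v\in L_i,\ b\in\A\big\},
\]
and let $K(z)=\bigcap_{L\in\Reach_i(z)}K_L$. The set $K(z)$ is nonempty: price the alternatives in the range of $f(\cdot,z)$ according to $P_i$, and give every other alternative the price $2B$.

Moreover, every $p\in K(z)$ is a truthful menu given $z$. Indeed, let $a=f(v,z)$ and $b=f(v',z)$. The truthfulness of $P_i$ gives $v(a)-v(b)\ge-B$. So the constraint of the leaf of $(v,z)$ reads $p(a)-p(b)\le v(a)-v(b)$.

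\emph{Finding a feasible menu.} Write $\A=\{a_1,\ldots,a_m\}$. The players fix the prices in $m$ stages. At the start of stage $t$, the transcript of the earlier stages defines a rectangle $Z\subseteq V_{-i}$ and prices $\theta_1,\ldots,\theta_{t-1}$. Let $F$ be the affine space of all $p$ with $p(a_l)=\theta_l$ for every $l<t$. We maintain the invariant that $K(z)\cap F\ne\emptyset$ for \emph{every} $z\in Z$. It holds for $t=1$.

For every $m$-tuple $T$ of leaves, with repetitions allowed, put
\[
R_T=Z\cap\bigcap_{L\in T}L_{-i},\qquad I_T=\Big\{p(a_t):\ p\in F\cap\bigcap_{L\in T}K_L\Big\},
\]
and discard $T$ if $R_T$ is empty. There are at most $2^{md}$ tuples. Each $R_T$ restricts at most $\kappa=\min\{n,md\}$ players within $Z$, because at most $d$ players speak on the path to a leaf. If $z\in R_T\cap R_{T'}$, then any $p\in K(z)\cap F$ has $p(a_t)\in I_T\cap I_{T'}$. Taking $T'=T$ shows in particular that $I_T$ is a nonempty compact interval. So Lemma \ref{lem:intervals} applies with $s=md$. The players run its protocol, and $\theta_t$ is the output.

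Let $z\in Z$ be any input on which the output is $\theta_t$, and let $F'=\{p\in F:p(a_t)=\theta_t\}$. By the choice of $\theta_t$, any $m$ or fewer of the convex sets $K_L\cap F'$ with $L\in\Reach_i(z)$ have a common point. The dimension of $F'$ is at most $m-1$, so Helly's theorem gives $K(z)\cap F'\ne\emptyset$. The invariant is preserved, and after stage $m$ the transcript determines a point of $K(z)$.

\emph{The mechanism.} The players run $\pi$. Then, for each active player, they run the above procedure from scratch and charge him the price of the chosen alternative. Inactive players pay $0$. Both the menu of player $i$ and whether he is active depend only on $v_{-i}$, so the mechanism is truthful. Its cost is at most
\[
d+\min\{n,d\}\cdot m\cdot O\big(\kappa\cdot md\cdot(md+\kappa^2)\big).
\]
The two bounds follow from $\kappa\le md$ and from $\kappa\le n$, respectively.
\end{proof}

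\paragraph{Tightness.}
The two-player function of Theorem \ref{thm:single} has $m=2^d$ alternatives and $cc_{IC}(f)>m/4$. So a bound of the form $m^c\cdot poly(d)$ requires $c\ge1$. We do not know the best exponent.

\appendix

\section{Finding a Common Point of Intervals}\label{app:intervals}

The proof adapts the halving argument of Aho, Ullman, and Yannakakis \cite{AUY}, which turns nondeterministic protocols into deterministic ones. That such a simulation need not depend on the number of players was shown, for Boolean functions, by Dolev and Feder \cite{DF}.

\begin{proof}[Proof of Lemma \ref{lem:intervals}]
We may assume that $\mathcal F$ is nonempty. Write $I_R=[\ell_R,u_R]$. The players maintain a public family $\mathcal U\subseteq\mathcal F$ of \emph{live} rectangles and a public number $\theta$, which never increases. The invariant is that every $R\in\mathcal F$ containing $z$ satisfies $\ell_R\le\theta$, and either is live or satisfies $\theta\le u_R$. Initially $\mathcal U=\mathcal F$ and $\theta=\max_R\ell_R$. When $\mathcal U$ becomes empty the players output $\theta$, which is correct by the invariant.

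Each round proceeds as follows. Let $\mu$ be a median of the numbers $u_U$ for $U\in\mathcal U$, so that at least half of them are at most $\mu$ and at least half are at least $\mu$. Let $\mathcal H=\{U\in\mathcal U:u_U\le\mu\}$. Call $R\in\mathcal F$ \emph{useful} for player $j$ if $z_j\in R_j$, and $R_j\cap U_j=\emptyset$ for at least $|\mathcal H|/\kappa$ rectangles $U\in\mathcal H$.

A player can have a useful rectangle only if at least $|\mathcal H|/\kappa$ members of $\mathcal H$ restrict him. There are at most $\kappa^2$ such players, and they are publicly known. Each of them sends one bit, saying whether he has a useful rectangle.

If some player $j$ has one, the first such player names a useful $R$, using $s$ bits. All $U\in\mathcal H$ with $R_j\cap U_j=\emptyset$ are removed from $\mathcal U$. None of them contains $z$, so the invariant is preserved.

Suppose that no player has one. We claim that $\ell_R\le\mu$ for every $R$ containing $z$. Otherwise $I_R$ is disjoint from $I_U$ for every $U\in\mathcal H$, so $R$ is disjoint from every such $U$. Thus each $U\in\mathcal H$ has a player $j$ with $R_j\cap U_j=\emptyset$, and $R$ restricts this player because $U_j\ne\emptyset$. Since $R$ restricts at most $\kappa$ players, it is useful for one of them, a contradiction. By the claim, the players preserve the invariant when they replace $\theta$ by $\min\{\theta,\mu\}$ and remove every live $U$ with $u_U\ge\mu$.

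In both cases, at least a $1/(2\kappa)$ fraction of the live rectangles is removed. So there are $O(\kappa s)$ rounds, and each costs at most $\kappa^2+s$ bits.
\end{proof}

\end{document}
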